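\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Essential spectrum of the Neumann--Poincar\'e operator]{A direct computation of the essential spectrum of the Neumann--Poincar\'e operator on a curvilinear polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Perfekt and Putinar which determines the essential spectrum of the Neumann--Poincar\'e operator on the energy space $H^{1/2}$ of a $C^2$-smooth curvilinear polygon. The argument takes place entirely on the boundary. For a wedge, the operator is an average of dilations which preserve the $H^{1/2}$-seminorm. For a polygon, it differs locally from the operator of the tangent wedge by a map from $L^2$ into $H^{1/2}$. No potential theory, symmetrization or conformal mapping is needed.
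\end{abstract}

\maketitle

\section{Introduction}

It has been understood since the work of Carleman \cite{Carleman16} and Radon \cite{Radon} that corners place the double-layer operator of a planar domain $\Omega$, now called the Neumann--Poincar\'e (NP) operator, outside the scope of Fredholm's theory. The essential spectrum which they create varies with the function space. For the space $H^{1/2}(\partial\Omega)$ of densities of finite energy it was found by Perfekt and Putinar \cite[Theorem~7]{PP17}: if $\Omega$ is a $C^2$-smooth curvilinear polygon with angles $\alpha_j$, it is the interval with endpoints $\pm\max_j|1-\alpha_j/\pi|$.

Their proof relies on the similarity, established in \cite{PP14}, between the NP operator and the anti-linear Ahlfors--Beurling transform on the Bergman space. They diagonalize this transform for a wedge, localize, and reach a curved corner by means of regularity and perturbation theorems for conformal maps. Bonnetier and Zhang \cite{BZ19} gave a second proof, for a single corner whose sides are straight near the vertex. They pass to Poincar\'e's variational operator, build Weyl sequences from the solutions of a dispersion relation, and obtain the opposite inclusion from an elliptic system at the corner. Closely related is the study of sign-changing transmission problems by $T$-coercivity \cite{BCC12}. Recently, Jung \cite{Jung} has proved a general blow-up principle which yields one of the two inclusions for corners with $C^1$ sides, taking the spectrum of the wedge from \cite{PP17}.

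All of these arguments work with functions on the plane. There is also a classical approach on the boundary, and it is the one closest to ours. The operator of a wedge is a Mellin convolution \cite{FJL77}, and Costabel \cite{Costabel83} expanded the operator of a curved corner with this convolution as the leading term. Perfekt \cite{Perfekt21} used such expansions to determine the spectral type of the NP operator on piecewise $C^3$ curves. In this approach the boundary is cut at the vertex, which is delicate precisely for $H^{1/2}$: the two halves of a function are tied together by a weighted matching condition \cite{CS85}.

In this note we do not cut the boundary. A wedge is parametrized by the whole real line, and its NP operator becomes an average of the maps $g(s)\mapsto g(-e^us)$, each of which preserves the $H^{1/2}$-seminorm. Averaging isometric dilations is an idea of \cite{PP17}, where the same weight appears in the Bergman space; see also \cite{Perfekt19} for the use of homogeneous Sobolev spaces on a three-dimensional wedge. A single kernel estimate then takes care of the curvature, the cut-off functions and the smooth part of the boundary at once. The proof is completed by a partition of unity and by rescaling at a vertex, a standard device which in the present context also appears in \cite{CHPV23, Jung}.

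Thus the full theorem follows from Plancherel's theorem, Young's inequality, and the textbook facts on Sobolev spaces and Fredholm operators listed in the next section. We assume nothing about the NP operator, not even that it is bounded.

\section{Preliminaries}

Throughout, $\Omega\subset\mathbb{C}$ is a $C^2$-smooth curvilinear polygon. That is, $\Omega$ is the interior of a Jordan curve composed of finitely many regular arcs, $C^2$ up to their endpoints, which meet at vertices $a_1,\ldots,a_N$ with interior angles $\alpha_1,\ldots,\alpha_N\in(0,2\pi)$. At every other boundary point the angle is $\pi$. Since there are no cusps, every chord of $\partial\Omega$ is comparable in length to the shorter arc which it subtends.

Let $2\ell$ be the length of $\partial\Omega$. Given $a\in\partial\Omega$, let $\gamma\colon[-\ell,\ell]\to\partial\Omega$ be the counter-clockwise arc length parametrization with $\gamma(0)=a$. To write a function $f$ on $\partial\Omega$ \emph{in the coordinate at $a$} is to identify it with $f\circ\gamma$, extended by zero to $\mathbb{R}$.

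With $n_y$ the outward unit normal and $\sigma$ arc length, the NP operator is\footnote{This is the normalization for which $K1=1$, as in the results of \cite{PP17}. The factor $2/\pi$ printed in the definition in the preprint version of that paper should be read as $1/\pi$.}
\[
Kf(x)=\frac1\pi\int_{\partial\Omega}\frac{\langle y-x,n_y\rangle}{|y-x|^2}f(y)\,d\sigma(y),\qquad x\in\partial\Omega.
\]
Unless $x$ is a vertex, the kernel is bounded in $y$ by Taylor's formula, so no principal value is needed. Since the normal at $\gamma(t)$ is $-i\gamma'(t)$, in the coordinate at $a$ the operator $K$ has the kernel $k_\gamma$, where for any curve $z$ parametrized by arc length we put
\begin{equation}\label{eq:kernel}
k_z(s,t)=\frac1\pi\im\frac{z'(t)}{z(t)-z(s)}.
\end{equation}

For $X=\partial\Omega$ or $X=\mathbb{R}$, the space $H^{1/2}(X)$ is normed by
\[
\|f\|_{H^{1/2}(X)}^2=\|f\|_2^2+\int_X\int_X\frac{|f(x)-f(y)|^2}{|x-y|^2}\,d\sigma(x)\,d\sigma(y),
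\]
where $\|\cdot\|_p$ is the $L^p$-norm. For a function $g$ on $\mathbb{R}$ we denote the double integral by $[g]^2$. It does not change when $g(s)$ is replaced by $g(cs)$, $c\in\mathbb{R}\setminus\{0\}$. With $\hat g(\xi)=\int g(s)e^{-is\xi}\,ds$, Plancherel's theorem gives
\begin{equation}\label{eq:seminorm}
[g]^2=\int_{\mathbb{R}}\|g(\cdot+h)-g\|_2^2\,\frac{dh}{h^2}=\int_{\mathbb{R}}|\xi|\,|\hat g(\xi)|^2\,d\xi.
\end{equation}
The following standard facts will be used freely; see \cite[Ch.~3]{McLean}. The space $C_c^\infty(\mathbb{R})$ is dense in $H^{1/2}(\mathbb{R})$. Multiplication by a smooth function of arc length is bounded on $H^{1/2}(\partial\Omega)$. For functions supported in a fixed arc $\gamma([-\delta,\delta])$, $\delta<\ell$, the norms of $H^{1/2}(\partial\Omega)$ and $H^{1/2}(\mathbb{R})$ are equivalent. The embedding of $H^{1/2}(\partial\Omega)$ into $L^2(\partial\Omega)$ is compact.

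The essential spectrum $\sigma_{\ess}(K)$ is the set of $\lambda\in\mathbb{C}$ for which $K-\lambda$ is not Fredholm on $H^{1/2}(\partial\Omega)$. In view of the compact embedding, Peetre's lemma \cite[Ch.~2, Lemma~5.1]{LM72} says that a bounded operator $T$ on $H^{1/2}(\partial\Omega)$ has finite-dimensional kernel and closed range if and only if
\[
\|f\|_{H^{1/2}(\partial\Omega)}\lesssim\|Tf\|_{H^{1/2}(\partial\Omega)}+\|f\|_2,\qquad f\in H^{1/2}(\partial\Omega).
\]
On the set of such operators the index, with values in $\mathbb{Z}\cup\{-\infty\}$, is locally constant \cite[Theorem~IV.5.17]{Kato}.

\section{The Wedge}

For $0<\alpha<2\pi$, parametrize the boundary of the wedge $\{0<\arg z<\alpha\}$ by
\[
w(s)=s\quad(s\ge0),\qquad w(s)=|s|e^{i\alpha}\quad(s\le0).
\]
Let $A_\alpha$ be the integral operator on $\mathbb{R}$ with kernel $k_w$, and let
\[
I_\alpha=\left\{x\in\mathbb{R}\,:\,|x|\le\left|1-\frac\alpha\pi\right|\right\}.
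\]
The case $\alpha=\pi$, in which $A_\alpha=0$, is allowed.

\begin{thm}\label{thm:wedge}
The operator $A_\alpha$ is bounded on $H^{1/2}(\mathbb{R})$ and commutes with dilations. For every $\lambda\in\mathbb{C}$,
\begin{equation}\label{eq:wedge}
\inf_{0\neq g\in H^{1/2}(\mathbb{R})}\frac{[(A_\alpha-\lambda)g]}{[g]}=\dist(\lambda,I_\alpha).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:kernel}, $k_w(s,t)=0$ when $st>0$, while for either sign of $s$
\[
k_w(s,-\tau s)=\frac1{\pi|s|}\im\frac1{\tau-e^{i\alpha}},\qquad\tau>0.
\]
The substitution $t=-e^us$ therefore gives
\begin{equation}\label{eq:average}
A_\alpha g(s)=\int_{\mathbb{R}}m(u)\,g(-e^us)\,du,\qquad m(u)=\frac{\sin\alpha}{2\pi(\cosh u-\cos\alpha)}.
\end{equation}
The map $g\mapsto g(-e^u\,\cdot)$ preserves $[g]$ and multiplies $\|g\|_2$ by $e^{-u/2}$. Since $m(u)=O(e^{-|u|})$, the first two assertions follow.

The function $m$ is even and of constant sign, and
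\[
\hat m(0)=\frac1\pi\int_0^\infty\im\frac{1}{\tau-e^{i\alpha}}\,d\tau=\frac1\pi\arg(\tau-e^{i\alpha})\Big|_{\tau=0}^{\infty}=1-\frac\alpha\pi.
\]
Hence $\hat m$ is real and $|\hat m|\le|1-\alpha/\pi|$. It is also continuous and vanishes at infinity. By the intermediate value theorem, $I_\alpha$ is the closure of $\hat m(\mathbb{R})\cup(-\hat m(\mathbb{R}))$.

Associate with $g\in H^{1/2}(\mathbb{R})$ the two functions
\[
G_\pm(x)=\frac{e^x}{\sqrt2}\big(\hat g(e^x)\pm\hat g(-e^x)\big),\qquad x\in\mathbb{R}.
\]
By \eqref{eq:seminorm}, $[g]^2=\|G_+\|_2^2+\|G_-\|_2^2$. The pairs $(G_+,G_-)$ so obtained are dense in $L^2(\mathbb{R})\oplus L^2(\mathbb{R})$, as they include all compactly supported pairs. From \eqref{eq:average},
\[
\widehat{A_\alpha g}(\xi)=\int_{\mathbb{R}}m(u)\,e^{-u}\hat g(-e^{-u}\xi)\,du,
\]
so the pair associated with $A_\alpha g$ is $(m*G_+,-m*G_-)$. By Plancherel's theorem, the left-hand side of \eqref{eq:wedge} is thus the infimum of $|\pm\hat m(\eta)-\lambda|$ over both signs and all $\eta\in\mathbb{R}$. This is $\dist(\lambda,I_\alpha)$.
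\end{proof}

\begin{rem}
The function $\hat m$ is the Mellin symbol $\sinh((\pi-\alpha)\eta)/\sinh(\pi\eta)$ familiar from \cite{Perfekt21, PP17}. We have no need to evaluate it.
\end{rem}

\section{General curvilinear polygons}

We now turn to the theorem of Perfekt and Putinar.

\begin{thm}\label{thm:main}
If $\Omega$ is a $C^2$-smooth curvilinear polygon with angles $\alpha_1,\ldots,\alpha_N$, then $K$ is bounded on $H^{1/2}(\partial\Omega)$, and
\[
\sigma_{\ess}(K)=\left\{x\in\mathbb{R}\,:\,|x|\le\max_{1\le j\le N}\left|1-\frac{\alpha_j}\pi\right|\right\}.
\]
\end{thm}

The proof requires one lemma. Call a function $\rho$ on $\partial\Omega$ a \emph{cut-off at $a$} if, in the coordinate at $a$, it belongs to $C_c^\infty(-\delta,\delta)$ for some $\delta<\ell$ such that $\gamma([-\delta,\delta])$ contains no vertex other than possibly $a$.

\begin{lem}\label{lem:local}
Let $a\in\partial\Omega$ be any point, $\alpha$ the angle at $a$, and $\rho$ a cut-off at $a$. Then, in the coordinate at $a$,
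\[
\|\rho Kf-A_\alpha(\rho f)\|_{H^{1/2}(\mathbb{R})}\lesssim\|f\|_2,\qquad f\in L^2(\partial\Omega).
\]
\end{lem}

\begin{proof}
We first compare the two kernels; pointwise estimates are understood almost everywhere. For $z=\gamma$ and $z=w$ let
\[
q_z(s,t)=\frac{(t-s)z'(t)}{z(t)-z(s)},
\]
so that
\begin{equation}\label{eq:kq}
k_z(s,t)=\frac{\im q_z(s,t)}{\pi(t-s)},\qquad
\partial_sk_z(s,t)=\frac{\im\big(q_z(s,t)\,q_z(t,s)\big)}{\pi(t-s)^2}.
\end{equation}
Let $E$ be the set of $(s,t)\in[-\ell,\ell]^2$ with at least one coordinate in $\supp\rho$. Because chords and arcs are comparable, $q_\gamma$ is bounded on $E$ and $q_w$ is bounded on $\mathbb{R}^2$. We claim that
\begin{equation}\label{eq:q}
|q_\gamma(s,t)-q_w(s,t)|\lesssim|s-t|,\qquad(s,t)\in E.
\end{equation}
We may assume that $s,t\in[-\delta,\delta]$, since otherwise $|s-t|\gtrsim1$. The curves $\gamma$ and $w$ turn through the same angle at $0$. The unimodular function $p=\gamma'/w'$ therefore has no jump there, and is Lipschitz on $[-\delta,\delta]$. Hence
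\[
\frac1{q_\gamma(s,t)}-\frac1{q_w(s,t)}=\frac1{t-s}\int_s^t\frac{w'(v)}{w'(t)}\left(\frac{p(v)}{p(t)}-1\right)dv=O(|s-t|),
\]
and \eqref{eq:q} follows on multiplying by $q_\gamma q_w$.

The operator $Rf=\rho Kf-A_\alpha(\rho f)$ has the kernel
\[
r(s,t)=\rho(s)\big(k_\gamma(s,t)-k_w(s,t)\big)+\big(\rho(s)-\rho(t)\big)k_w(s,t),
\]
where $s\in\mathbb{R}$, $|t|\le\ell$, and the first term is zero outside the bounded set $E$. By \eqref{eq:kq} and \eqref{eq:q} we have, for $n=0,1$,
\[
|\partial_s^n(k_\gamma-k_w)|\lesssim|s-t|^{-n}\ \text{ on }E,\qquad|\partial_s^nk_w|\lesssim|s-t|^{-n-1}\ \text{ on }\mathbb{R}^2.
\]
Put $\phi(x)=1/(1+|x|)$. Since $|\rho(s)-\rho(t)|\lesssim\min(1,|s-t|)$, we obtain
\[
|r(s,t)|\lesssim\phi(s-t),\qquad|\partial_sr(s,t)|\lesssim\frac1{|s-t|}.
\]
Moreover, $r(\cdot,t)$ is locally Lipschitz on $\mathbb{R}\setminus\{t\}$, also across $s=0$, because $z'(s)$ does not occur in \eqref{eq:kernel}. Using the first bound when $|s-t|\le2|h|$, and integrating the second when $|s-t|>2|h|$, we find that
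\[
|r(s+h,t)-r(s,t)|\lesssim\phi\Big(\frac{s-t}h\Big),\qquad h\ne0.
\]

Now apply Young's inequality $\|\psi*|f|\|_2\le\|\psi\|_{4/3}\|f\|_{4/3}$ with $\psi=\phi$ and with $\psi=\phi(\cdot/h)$. Since $\phi\in L^{4/3}(\mathbb{R})$ and $\|f\|_{4/3}\lesssim\|f\|_2$, this gives
\[
\|Rf\|_2\lesssim\|f\|_2,\qquad\|Rf(\cdot+h)-Rf\|_2\lesssim|h|^{3/4}\|f\|_2.
\]
Consequently, by \eqref{eq:seminorm},
\[
[Rf]^2\lesssim\|f\|_2^2\int_{\mathbb{R}}\min(1,|h|^{3/2})\,\frac{dh}{h^2}\lesssim\|f\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By compactness we can add points $a_{N+1},\ldots,a_M$, with angles $\alpha_j=\pi$, to the list of vertices, and find a partition of unity $\sum_{j=1}^M\rho_j=1$ in which $\rho_j$ is a cut-off at $a_j$. For every $\lambda\in\mathbb{C}$, Lemma~\ref{lem:local} gives, in the coordinate at $a_j$,
\begin{equation}\label{eq:local}
\|\rho_j(K-\lambda)f-(A_{\alpha_j}-\lambda)(\rho_jf)\|_{H^{1/2}(\mathbb{R})}\lesssim\|f\|_2,\qquad1\le j\le M.
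\end{equation}
In particular, $K=\sum_j\rho_jK$ is bounded on $H^{1/2}(\partial\Omega)$. Let $I=\bigcup_jI_{\alpha_j}$ be the interval in the statement. We shall show that the estimate
\begin{equation}\label{eq:apriori}
\|f\|_{H^{1/2}(\partial\Omega)}\lesssim\|(K-\lambda)f\|_{H^{1/2}(\partial\Omega)}+\|f\|_2,\qquad f\in H^{1/2}(\partial\Omega),
\end{equation}
holds if and only if $\lambda\notin I$.

Suppose that $\lambda\notin I$. By Theorem~\ref{thm:wedge} and \eqref{eq:local},
\[
\dist(\lambda,I)\,[\rho_jf]\le[(A_{\alpha_j}-\lambda)(\rho_jf)]\lesssim\|(K-\lambda)f\|_{H^{1/2}(\partial\Omega)}+\|f\|_2.
\]
Summing over $j$ yields \eqref{eq:apriori}.

Suppose instead that \eqref{eq:apriori} holds. Fix a vertex $a_j$ and $g\in C_c^\infty(\mathbb{R})$, and let $g_\varepsilon(s)=g(s/\varepsilon)$ in the coordinate at $a_j$. Every $\rho_k$ with $k\ne j$ vanishes near $a_j$. For small $\varepsilon>0$ we therefore have $\rho_kg_\varepsilon=0$ for $k\neq j$, and $\rho_jg_\varepsilon=g_\varepsilon$. Applying \eqref{eq:apriori}, and then \eqref{eq:local} to each $\rho_k(K-\lambda)g_\varepsilon$, we get
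\[
[g_\varepsilon]\lesssim\|(A_{\alpha_j}-\lambda)g_\varepsilon\|_{H^{1/2}(\mathbb{R})}+\|g_\varepsilon\|_2,
\]
with a constant independent of $g$ and $\varepsilon$. Since $A_{\alpha_j}$ commutes with dilations, this says that
\[
[g]\lesssim[(A_{\alpha_j}-\lambda)g]+\sqrt\varepsilon\,\big(\|(A_{\alpha_j}-\lambda)g\|_2+\|g\|_2\big).
\]
Letting $\varepsilon\to0$ gives $[g]\lesssim[(A_{\alpha_j}-\lambda)g]$, which extends by density to all of $H^{1/2}(\mathbb{R})$. By Theorem~\ref{thm:wedge}, $\lambda\notin I_{\alpha_j}$. The vertex was arbitrary, so $\lambda\notin I$.

By Peetre's lemma, $K-\lambda$ has finite-dimensional kernel and closed range exactly when $\lambda\notin I$. In particular it is not Fredholm for $\lambda\in I$. On the connected set $\mathbb{C}\setminus I$ its index is constant, and equal to zero because $K-\lambda$ is invertible for large $|\lambda|$. Hence $K-\lambda$ is Fredholm for every $\lambda\notin I$.
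\end{proof}

\subsection{Final Remarks}
The result does not depend on which of the usual definitions of the essential spectrum is adopted. For $\lambda\in I$, the failure of \eqref{eq:apriori} provides unit vectors $f_n\in H^{1/2}(\partial\Omega)$ with $\|f_n\|_2\to0$ and $(K-\lambda)f_n\to0$, which form a singular sequence in the sense of \cite{PP17}. Outside $I$, the analytic Fredholm theorem shows that the spectrum consists of isolated eigenvalues of finite multiplicity.

The smoothness of the sides entered only through the Lipschitz continuity of the tangent, so the proof applies unchanged to curvilinear polygons with $C^{1,1}$ sides. On the other hand, the argument works modulo compact operators, and so does not address spectral type or multiplicity. For these we refer to the treatment of the lens in \cite{PP17}, an intermediate step there which our proof bypasses, and to \cite{Perfekt21}.

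\end{document}
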